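# Short proofs for size-stochastic knapsack contention resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshinaga and Kawase proved that an online knapsack policy can accept every item with probability 1/3, even though sizes are revealed only after insertion and an overflow ends the process. We prove their theorem, for their algorithm, from one observation and Markov's inequality: whenever the algorithm tries an item, either that item or the previous one is accepted. We also give short proofs of their accompanying bounds of 3/7 and 1/2. Finally, we show that an explicit non-adaptive policy achieves 0.3395.

## 1. The problem and the results

Items $1,\dots,n$ arrive in order at a knapsack of capacity 1. Their sizes $S_i\in[0,1]$ are independent, and their means $\mu_i$ satisfy $\sum_i\mu_i\le1$. When item $i$ arrives, the policy learns its distribution and must irrevocably *try* it or *skip* it. The size is revealed only after the item is tried.

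Let $T_i$ be the event that item $i$ is tried. Define the *load*
$$W_i=\sum_{j\le i}S_j\mathbf 1_{T_j},\qquad W_0=0.$$
The load includes an item that overflows. Once it exceeds 1, no further item may be tried.

Let $A_i$ be the event that item $i$ is *accepted*, and put $A_0=\varnothing$. In the *hard* model, $A_i=T_i\cap\{W_i\le1\}$. In the *soft* model the overflowing item is accepted too, so $A_i=T_i$. A policy *achieves* $\gamma$ if $\Pr(A_i)\ge\gamma$ for all $i=1,\dots,n$.

### Known results

The best previous results that I know are those of Yoshinaga and Kawase [YK]. Their main theorem is the following.

**Theorem 1** ([YK, Theorem 4.2]). *In the hard model, for every $\gamma\in(0,1/3]$ and every instance, the $\gamma$-aggressive algorithm accepts each item with probability exactly $\gamma$.*

They complement it with three further results.

**Theorem 2** ([YK, Theorems 4.1, 4.4, 5.1, 5.2]).

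* (a) *In the hard model, no constant above $3/7$ can be guaranteed, even for sizes in $\{\varepsilon,1\}$ with $\varepsilon>0$ small.*
* (b) *In the hard model, $3/7$ is achievable if all sizes lie in $\{\varepsilon,1\}$ with $\varepsilon\le1/n$.*
* (c) *In the soft model, $1/2$ is achievable. No larger constant can be guaranteed, even for sizes in $\{\varepsilon,1\}$.*

The only earlier proof of Theorem 1 that I know is the original. It draws two independent copies of every size and runs an auxiliary process that restarts, with a resampled item, after each overflow. It then argues that the runs of this process correspond to the probability mass used by the algorithm. Finally it bounds the expected number of runs by 3.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. The inclusion $T_i\subseteq A_{i-1}\cup A_i$ lets us apply Markov's inequality directly to the actual load. This removes the second copy of the sizes, the auxiliary process, the count of its runs, and the correspondence between the two processes. The proof uses no result from the literature.

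The other two sections are not needed for Theorem 1. Section 3 proves Theorem 2, with shorter arguments for (a) and (b). Section 4 proves the following improvement, which to my knowledge is new.

**Theorem 3.** *In the hard model, a non-adaptive online policy that uses only the means achieves $e^{-\sqrt{7/6}}>0.3395$. This holds even if the sizes are arbitrarily correlated.*

**Credit.** The algorithm in Section 2 is that of [YK], who also note that its load lies in $(0,1]$ with probability at most $\gamma$. Calibrating acceptance probabilities to exactly $\gamma$ goes back to Alaei [A]. Bounding overflow by Markov's inequality is standard; see Dean, Goemans and Vondrák [DGV], and the treatment of the soft model in [YK]. Ma, MacRury and Stein [MMS] use a similar distinction between empty and nonempty knapsacks in a model where sizes are seen before the decision.

## 2. Proof of the main theorem

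**The algorithm.** On the arrival of item $i$:

* If $0<W_{i-1}\le1$, try it.
* If $W_{i-1}=0$, try it with probability $q_i$, where $q_i$ is the largest number in $[0,1]$ for which $\Pr(A_i)\le\gamma$.

The number $q_i$ depends only on the first $i$ distributions, so the algorithm is online.

**Proof of Theorem 1.** After a skipped item, the load is 0 or exceeds 1. So a load in $(0,1]$ means that the latest item was tried and fit:
$$\{0<W_{i-1}\le1\}\subseteq A_{i-1}.\tag{1}$$
In particular $q_i$ exists, by induction: $\Pr(A_i)$ is affine in $q_i$, and at $q_i=0$ it is at most $\Pr(A_{i-1})\le\gamma$.

An item tried at load 0 always fits. Together with (1), this gives
$$T_i\subseteq A_{i-1}\cup A_i,\qquad\text{so}\qquad \Pr(T_i)\le2\gamma\quad\text{for every }i.$$

If $q_i<1$, then $\Pr(A_i)=\gamma$ by maximality. If $q_i=1$, then $A_i=\{W_i\le1\}$. Each $T_j$ is independent of $S_j$, so Markov's inequality gives
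$$\Pr(A_i)\ \ge\ 1-\mathbb E W_i\ =\ 1-\sum_{j\le i}\mu_j\Pr(T_j)\ \ge\ 1-2\gamma\ \ge\ \gamma .$$
Thus $\Pr(A_i)=\gamma$ in this case too. ∎

**Remark (this is the algorithm of [YK]).** They describe the $\gamma$-aggressive algorithm as trying an item when the load is above a threshold, and randomizing at the threshold. They call it *feasible* if these parameters can always be set to give $\Pr(A_i)=\gamma$. We have shown that threshold 0 always works.

A positive threshold cannot give a different algorithm. It tries only within the event in (1), which has probability at most $\gamma$. To reach $\gamma$ it must therefore try, and succeed, almost everywhere on that event. It then agrees almost surely with the rule above.

## 3. The bounds 3/7 and 1/2

The algorithms and instances in this section are those of [YK], up to minor changes. In (a), a reward argument replaces their tracking of the load distribution. In (b), completing a square replaces their $n$-variable optimization. Part (c) is essentially their argument and is included for completeness.

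### Proof of Theorem 2(a)

Let $0<\varepsilon<1/4$, $\lambda=1+4\varepsilon$ and $s=\lambda/2$. There are four items. Items 1 and 4 have size $\varepsilon$. Items 2 and 3 have size $\varepsilon$ with probability $s$, and size 1 otherwise. The total mean is at most $4\varepsilon+2(1-s)=1$.

Pay rewards $1,2,2,2$ for accepting the four items. A policy that achieves $\gamma$ earns at least $7\gamma$ in expectation.

Let $R_i$ be the supremum of the expected reward obtainable from items $i,\dots,4$, starting from a positive load. Once an item of size 1 is tried, no later item can be accepted. At positive load, that item is itself rejected. Hence
$$R_4\le2,\qquad R_i\le\max\{R_{i+1},\ s(2+R_{i+1})\}\quad(i=2,3).$$
This gives $R_3\le2\lambda$ and $R_2\le2\lambda^2$.

Now condition on which item, if any, is tried first. The expected reward is at most $1+R_2\le1+2\lambda^2$ for item 1. It is at most $2+sR_{i+1}\le2+\lambda^2$ for item $i\in\{2,3\}$, and at most 2 otherwise. So $7\gamma\le3\lambda^2$. Let $\varepsilon\to0$. ∎

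### Proof of Theorem 2(b)

We may assume $\varepsilon<1$, since otherwise $n=1$. Let $\gamma=3/7$ and $p_i=\Pr(S_i=1)$, so that $\sum_ip_i\le1$. Put
$$d_i=1-p_i+p_i^2=(p_i-\tfrac12)^2+\tfrac34\ \ge\ \tfrac34 .$$
Choose a start time $\tau\in\{0,1,\dots,n,\infty\}$, independently of the sizes, with
$$\Pr(\tau=0)=\gamma,\qquad \Pr(\tau=i)=\gamma p_i/d_i\quad(1\le i\le n).$$
These probabilities sum to at most $\gamma(1+\frac43)=1$, and the remainder goes to $\infty$. The choice can be made online: given $\tau\ge i$, set $\tau=i$ with probability $\Pr(\tau=i)/\Pr(\tau\ge i)$.

Try item $\tau$ if $1\le\tau\le n$. Try each item $i>\tau$ with probability $(1-p_i)/d_i$. Stop as soon as a tried item has size 1.

Let $L_i$ be the event that $\tau\le i$ and the policy has not stopped by the end of step $i$. Then $\Pr(L_0)=\gamma$. If $\Pr(L_{i-1})=\gamma$, the probabilities of entering and of leaving this state at step $i$ both equal $\gamma p_i(1-p_i)/d_i$. So $\Pr(L_i)=\gamma$ for all $i$.

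Item $i$ fits if $\tau=i$. Since $n\varepsilon\le1$, it also fits on $L_{i-1}$ whenever its size is $\varepsilon$. Therefore
$$\Pr(A_i)\ \ge\ \frac{\gamma p_i}{d_i}+\frac{\gamma(1-p_i)^2}{d_i}\ =\ \gamma.\qquad∎$$

### Proof of Theorem 2(c)

Let $0<\gamma\le1/2$. Use the algorithm of Section 2, but skip items also at load exactly 1. As before, $\{0<W_{i-1}<1\}\subseteq A_{i-1}$, so $q_i$ exists. Now $\Pr(T_i)=\Pr(A_i)\le\gamma$, with equality if $q_i<1$. If $q_i=1$, Markov's inequality gives
$$\Pr(A_i)=\Pr(W_{i-1}<1)\ge1-\gamma\ge\gamma.$$

For the upper bound, take an integer $m\ge2$ and $0<\varepsilon\le1/(m(m+1))$. The first item has size 1 with probability $1-1/m$, and size $\varepsilon$ otherwise. It is followed by $m$ items of size $\varepsilon$. The total mean is at most 1.

Suppose a policy achieves $\gamma$. With probability at least $\gamma(1-1/m)$, it accepts the first item and that item has size 1. In that event it accepts at most one later item. Counting the later acceptances in expectation gives
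$$m\gamma\le1+m\bigl(1-\gamma(1-1/m)\bigr).$$
So $\gamma\le(m+1)/(2m-1)$, which tends to $1/2$. ∎

## 4. Beyond 1/3

The aggressive algorithm cannot guarantee more than $1/3$ [YK, Theorem 4.3]. To do better, we adapt the policy of Theorem 2(b). We use $\mu_i$ in place of $p_i$ and let the start probabilities compound.

**Proof of Theorem 3.** Put $c=\sqrt{7/6}$ and $\gamma=e^{-c}$, and define
$$d_i=1-\mu_i+\mu_i^2,\qquad Q_0=\gamma,\qquad Q_i=Q_{i-1}\Bigl(1+\frac{\mu_i}{d_i}\Bigr).$$

*The $Q_i$ are at most 1.* For $y\ge1$ we have $\ln y\le(y-1)/\sqrt y$; this is $u\le2\sinh(u/2)$ with $u=\ln y$. We also have the identity
$$(1-\mu+\mu^2)(1+\mu^2)=\tfrac67+\tfrac74(\mu-\tfrac27)^2+\mu^2(\mu-\tfrac12)^2.$$
Taking $y=1+\mu_i/d_i=(1+\mu_i^2)/d_i$, we obtain
$$\ln\frac{Q_i}{Q_{i-1}}\le\frac{\mu_i}{\sqrt{d_i(1+\mu_i^2)}}\le c\mu_i .$$
Hence $\gamma=Q_0\le\dots\le Q_n\le\gamma e^c=1$.

*The policy.* Choose $\tau\in\{0,\dots,n,\infty\}$ online, as before, with $\Pr(\tau\le i)=Q_i$. *Mark* item $\tau$ if $1\le\tau\le n$. Mark each item $i>\tau$ with probability $(1-\mu_i)/d_i$, using a fresh coin. Try the marked items until an overflow occurs. The start time and the marks are independent of the whole vector of sizes.

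*The guarantee.* Let $Y_i$ be the total size of the marked items among the first $i$. Item $j$ is marked with probability
$$\frac{Q_{j-1}\mu_j}{d_j}+\frac{Q_{j-1}(1-\mu_j)}{d_j}=\frac{Q_{j-1}}{d_j}.$$
Its expected contribution to the marked size is therefore $Q_j-Q_{j-1}$, so $\mathbb EY_i=Q_i-\gamma$.

We have $\mathbf 1_{\{z\le1\}}\ge1-z$ for $z\ge0$, and $Y_{i-1}=0$ unless $\tau<i$. Thus
$$\Pr(\tau<i,\ Y_{i-1}+S_i\le1)\ \ge\ \mathbb E\bigl[\mathbf 1_{\{\tau<i\}}(1-Y_{i-1}-S_i)\bigr]\ =\ \gamma-\mu_iQ_{i-1}.$$
On this event, item $i$ is accepted if its coin marks it. It is also accepted whenever $\tau=i$. Since $Q_{i-1}\ge\gamma$,
$$\Pr(A_i)\ \ge\ \frac{\mu_iQ_{i-1}+(1-\mu_i)(\gamma-\mu_iQ_{i-1})}{d_i}\ =\ \frac{(1-\mu_i)\gamma+\mu_i^2Q_{i-1}}{d_i}\ \ge\ \gamma.\qquad∎$$

The optimal constant in the hard model thus lies between $e^{-\sqrt{7/6}}$ and $3/7$. We do not determine it.

## References

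[A] S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. *SIAM Journal on Computing* 43(2):930–972, 2014.

[DGV] B. C. Dean, M. X. Goemans and J. Vondrák. Approximating the stochastic knapsack problem: the benefit of adaptivity. *Mathematics of Operations Research* 33(4):945–964, 2008.

[MMS] W. Ma, C. MacRury and C. Stein. Forward-backward contention resolution schemes for fair rationing. arXiv:2502.09521, 2025.

[YK] T. Yoshinaga and Y. Kawase. Size-stochastic knapsack online contention resolution schemes. arXiv:2305.08622, 2023.
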